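\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}

\title[Boundary Rigidity of Proper Harmonic Maps]{Boundary Rigidity of Proper Harmonic Maps between Bounded Symmetric Domains of Higher Rank}
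\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E20; Secondary 32M15, 32H35, 53C35}
\keywords{Proper harmonic maps, bounded symmetric domains, Bergman metric,
Shilov boundary, holomorphicity}

\begin{document}
\begin{abstract}
Let $\Omega$ and $\Omega'$ be irreducible bounded symmetric domains with
$\rank\Omega\ge\max\{2,\rank\Omega'\}$. We consider proper maps
$u:\Omega\to\Omega'$ that are harmonic for the Bergman metrics, are $C^1$
up to the boundary, and approach $\partial\Omega'$ to finite order.
If $u$ is transversal at one point of the Shilov boundary, or smooth near
one such point, then $u$ is a holomorphic or antiholomorphic totally
geodesic embedding. The result applies to every proper harmonic map that is
real-analytic up to the boundary, and to every harmonic map that extends to
a $C^1$ diffeomorphism of the closures. It fails without a condition at
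the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Siu \cite{Siu} showed that a harmonic map between compact quotients of
irreducible bounded symmetric domains other than the disk is holomorphic or
antiholomorphic once its rank is large enough at one point. On the domains
themselves his integration by parts is unavailable, and a boundary
condition has to replace it. Graham's theorem \cite{Graham} suggests one:
on the ball $\mathbb B^n$, a Bergman-harmonic function of class $C^n$ up to
the boundary is pluriharmonic. This leads to the question, studied for balls
by Li and Ni \cite{LiNi}, whether a proper harmonic map that is regular up
to the boundary must be holomorphic or antiholomorphic. We answer it for
irreducible domains of higher rank, when the rank does not increase and the
map approaches the boundary to finite order.

Most work on proper harmonic maps concerns rank one. Li--Tam \cite{LiTam}
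and Donnelly \cite{Donnelly} solved the Dirichlet problem at infinity for
large classes of boundary maps, and Benoist--Hulin \cite{BH} treated all
quasi-isometric maps. Li--Ni \cite{LiNi} and Li--Simon \cite{LiSimon}
obtained holomorphicity under additional conditions at the boundary; see
also Barletta--Dragomir \cite{BD}. Akutagawa--Matsumoto \cite{AM}
constructed harmonic maps from a product of two hyperbolic planes to a
hyperbolic space.

For irreducible domains of higher rank, the known rigidity theorems concern
special harmonic maps or harmonic functions. Henkin--Novikov \cite{HN}
showed that proper holomorphic self-maps are automorphisms. Building on
\cite{MokTsai}, Tsai \cite{Tsai} proved that a proper holomorphic map is
totally geodesic if the rank does not increase. Kim--Seo \cite{KimSeo}
split totally geodesic embeddings into holomorphic and antiholomorphic
parts, assuming a $C^1$ extension with nontrivial normal derivatives on part
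of the Shilov boundary. For functions, Chen--Li \cite{ChenLi} and Xiao
\cite{Xiao} obtained theorems of Graham type on classical domains, and
Chen--Liu \cite{CL} recently covered all irreducible domains.

Our approach comes from \cite{CL}. There, boundary regularity is tested on
radial functions after moving by an automorphism and averaging over the
isotropy group. Information obtained on boundary components is then
assembled along the sets $\mathcal I_s$ of minimal tripotents below a Shilov
point $s$. A harmonic map cannot be averaged, but the convex functions of
the target can be pulled back and averaged. This yields a substitute for the
Hopf lemma, after which the sets $\mathcal I_s$ determine the boundary map.

In what follows, $\Omega=G/K\subset V$ and $\Omega'=G'/K'\subset V'$ are
irreducible bounded symmetric domains in their Harish--Chandra realizations.
Their ranks $r$ and $r'$ satisfy
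\[
r\ge2,\qquad r'\le r.
\]
Primes always refer to the target. Let $S$ be the Shilov boundary of
$\Omega$. The domain $\Omega$ is the unit ball of the spectral norm
$\|\cdot\|$, and we put $\delta(z)=1-\|z\|$. Harmonicity refers to the
Bergman metrics, and regularity on $\overline\Omega$ is Euclidean. A map
$u:\Omega\to\Omega'$ has \emph{finite order} if there are $C,q>0$ with
\begin{equation}\label{order}
\delta'(u(z))\ge C^{-1}\delta(z)^q,\qquad z\in\Omega.
\end{equation}
Equivalently, $\dist(0,u(z))$ grows at most linearly in $\dist(0,z)$.

\begin{theorem}\label{main}
Let $u:\Omega\to\Omega'$ be a proper harmonic map of finite order with
$u\in C^1(\overline\Omega)$. Suppose that there is a point $s_0\in S$ at
which one of the following holds:
\begin{enumerate}
\item[(i)] $\liminf_{\tau\uparrow1}\delta'(u(\tau s_0))/(1-\tau)>0$;
\item[(ii)] $u$ is $C^\infty$ in a neighborhood of $s_0$ in $\overline\Omega$.
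\end{enumerate}
Then $r'=r$, and $u$ is a holomorphic or antiholomorphic totally geodesic
embedding.
\end{theorem}

In three natural situations, \eqref{order} need not be assumed.

\begin{corollary}\label{cor}
A proper harmonic map $u:\Omega\to\Omega'$ is a holomorphic or
antiholomorphic totally geodesic embedding in each of these cases:
\begin{enumerate}
\item[(a)] $u$ extends real-analytically to a neighborhood of $\overline\Omega$;
\item[(b)] $u\in C^\infty(\overline\Omega)$ and $u$ has bounded energy density;
\item[(c)] $u$ is bijective, $u\in C^1(\overline\Omega)$ and
$u^{-1}\in C^1(\overline{\Omega'})$.
\end{enumerate}
\end{corollary}

Tsai's theorem needs no condition at the boundary. For harmonic maps one is
necessary.

\begin{proposition}\label{example}
There is a harmonic diffeomorphism of $\Omega$ onto itself that is neither
holomorphic nor antiholomorphic.
\end{proposition}

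We know of no earlier holomorphicity theorem for general proper harmonic
maps on an irreducible domain of higher rank. Theorem~\ref{main} includes
the exceptional domains and allows any codimension, and the regularity in
case (i) does not depend on the dimension. Fisher--Whyte \cite{FW} proved a
related coarse rigidity theorem for quasi-isometric embeddings; here no lower
bound for $\dist(u(z),u(w))$ is assumed. The condition $r'\le r$ is sharp,
as the map $z\mapsto\operatorname{diag}(z,\overline{z_{11}})$ between matrix
balls shows. We do not know whether \eqref{order} can be omitted for maps in
$C^\infty(\overline\Omega)$, and we prove nothing about the original question
for balls.

The proof shows that $u$ maps boundary components into boundary components,
and that the induced map comes from a homomorphism of Lie algebras. A maximum
principle then identifies $u$ with the corresponding embedding.

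Section~\ref{basic} fixes notation and constructs the map of boundary
components. Section~\ref{radial} contains the radial test.
Section~\ref{boundary} determines the boundary values, and
Section~\ref{final} proves the three results above.
Appendix~\ref{app} contains the proof of Proposition~\ref{gleason}.

\section{Boundary components and basic properties}\label{basic}

The facts recalled in the first two subsections can be found in Loos
\cite{Loos} and, for Euclidean Jordan algebras, in Faraut--Kor\'anyi
\cite{FK}.

\subsection{Jordan structure and the metric}

Write $\{x,y,z\}=D(x,y)z$ for the triple product, which is conjugate-linear
in $y$, and put $Q(z)y=\frac12\{z,y,z\}$. A tripotent $c$ satisfies
$\{c,c,c\}=2c$, and $V_k(c)$ is the $k$-eigenspace of $D(c,c)$, $k=0,1,2$.
The Hermitian product on $V$ gives minimal tripotents length one. We write
$d\le c$ if $c-d$ is a tripotent orthogonal to $d$.

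For $c\ne0$, the space $E_c=\{x\in V_2(c):Q(c)x=x\}$ is a simple Euclidean
Jordan algebra with unit $c$ and trace form $\langle\cdot,\cdot\rangle$. Its
idempotents are the tripotents $d\le c$. The primitive ones form a connected
real-analytic manifold $\mathcal I_c$, so every nonempty open subset of
$\mathcal I_c$ spans $E_c$. We write $x\ge0$ for the closed cone of squares,
$\supp x$ for the support idempotent, and $U_x$ for the quadratic
representation.

The tripotents of rank $j$ form a $K$-orbit $M_j$ with
$T_cM_j=iE_c\oplus V_1(c)$, and $S=M_r$. The boundary $\partial\Omega$ is the
disjoint union of the components $F_c=c+(\Omega\cap V_0(c))$, $c\ne0$.
With $\ell_c=\langle\cdot,c\rangle/\rank c$, we have
\[
\overline{F_c}=\bigcup_{d\ge c}F_d=\overline\Omega\cap(c+V_0(c))
=\{z\in\overline\Omega:\ell_c(z)=1\}.
\]

Let $\mathcal F$ be the manifold of Jordan frames $f=(e_1,\dots,e_r)$. We
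identify $f$ with the flag $c_1<\dots<c_r$, where $c_j=e_1+\dots+e_j$, and
denote its joint Peirce spaces by $V_{ij}$, $0\le i\le j\le r$. Scale the
Bergman metric so that it is the Hermitian product at $0$. Then
$|v|_z^2=\langle\mathcal B(z,z)^{-1}v,v\rangle$, where $\mathcal B$ is the
Bergman operator. At $z=\sum\zeta_je_j$, with $\zeta_0=0$, this reads
\begin{equation}\label{metric}
|v|_z^2=\sum_{0\le i\le j\le r}
\frac{|v_{ij}|^2}{(1-|\zeta_i|^2)(1-|\zeta_j|^2)}.
\end{equation}
Put $\fa=\mathbb R^r$, $\fa^+=\{H:H_1>\dots>H_r>0\}$ and
\[
z_f(H)=\sum_j\tanh(H_j)e_j.
\]
The map $z_f$ is an isometry of $\fa$ onto a maximal flat. Every $z\in\Omega$
equals $z_f(H)$ for some $f$ and a unique $H=H(z)\in\overline{\fa^+}$.
The map $z\mapsto H(z)$ is $1$-Lipschitz for $\dist$, and the singular values
$\tanh H_j(z)$ are Lipschitz for the Euclidean norm. Set
$R(z)=1+\dist(0,z)$. It is comparable to $1+\log(1/\delta(z))$.

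If $\ell$ is complex linear and $|\ell|<1$ on $\Omega$, the Schwarz lemma gives
\begin{equation}\label{schwarz}
|\ell(v)|\le(1-|\ell(z)|^2)\,|v|_z.
\end{equation}
In particular, $\log|1-\ell|$ is $2$-Lipschitz on $\Omega$.

\subsection{Root spaces and flags}\label{roots}

The Lie algebra $\fg=\mathfrak k\oplus\mathfrak p$ of
$G=\operatorname{Aut}(\Omega)^\circ$ consists of vector fields, on which $G$
acts by push-forward. The elements of $\mathfrak k$ are linear, and
$\mathfrak p$ consists of the fields $\xi_a(z)=a-Q(z)a$, $a\in V$. We have
$[Y,\xi_a]=\xi_{Ya}$ for $Y\in\mathfrak k$.

A frame identifies $H\in\fa$ with $\xi_a$, $a=\sum H_je_j$, and then
$\exp(\xi_a)0=z_f(H)$. Let $\eps_j(H)=H_j$. The positive roots are
$\eps_i\pm\eps_j$ for $i<j$, the roots $2\eps_j$, and, if $\Omega$ is not of
tube type, the roots $\eps_j$. The simple roots are
$\alpha_j=\eps_j-\eps_{j+1}$ for $j<r$, together with $\alpha_r=2\eps_r$ in
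the tube case and $\alpha_r=\eps_r$ otherwise. Let $m_\alpha=\dim\fg_\alpha$
and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. We regard $\rho$ as a vector
in $\fa^+$.

The group $G$ permutes the components $F_c$. It therefore acts on tripotents,
preserving rank and order. We have $M_j=G/P_j$ and $\mathcal F=G/P_0$, where
$P_0$ is the minimal parabolic subgroup and $P_j$ is the maximal one that
omits $\alpha_j$. The space $\fg_{-\alpha_j}$ defines an invariant
distribution $\mathcal D_j$ on $\mathcal F$, and
$\mathcal D_1\oplus\dots\oplus\mathcal D_r$ is bracket generating.

The \emph{$j$-th panel} through $f$ consists of the flags that differ from $f$
at most in $c_j$. For $j<r$ its tangent space is $\mathcal D_j$. The $r$-th
panel is the unit sphere of the rank-one space $V_0(c_{r-1})$. Its tangent
space is $i\mathbb Re_r\oplus V_{0r}$, where the summands correspond to
$\fg_{-2\eps_r}$ and $\fg_{-\eps_r}$. Thus $\mathcal D_r=i\mathbb Re_r$ in
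the tube case, where $V_{0r}=0$, and $\mathcal D_r=V_{0r}$ otherwise.

For a tripotent $c$ and $x\in E_c$, put
\[
N_{c,x}=\xi_{ix}-iD(x,c),\qquad \fz_c=\{N_{c,x}:x\in E_c\}.
\]
Then $\fz_{c_l}=\bigoplus_{i\le j\le l}\fg_{\eps_i+\eps_j}$, and
$\Ad(g)\fz_c=\fz_{gc}$. For minimal $e$, write $N_e=N_{e,e}$. It equals
$N_{c,e}$ for every $c\ge e$. The vector $N_{e_1}$ spans the highest root
space $\fg_{2\eps_1}$, and
\[
\mathcal O=\{tN_e:t>0,\ e\in M_1\}
\]
is its adjoint orbit. More precisely, $\Ad(g)N_e\in\mathbb R_{>0}N_{ge}$.
Since $\fg$ is simple, $\mathcal O$ spans $\fg$.

For $e\in M_1$, define $b_e(g0)=\log|\Ad(g^{-1})N_e|$, using the norm given
by the Cartan involution. This is a Busemann function up to scale. It is
smooth, convex and Lipschitz. The root decomposition of $\fz_{c_l}$ gives
\begin{equation}\label{busemann}
b_e(z_f(H))\le-2H_l+C
\qquad\text{if }e\le c_l\text{ and }H\in\overline{\fa^+}.
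\end{equation}

\subsection{The map of boundary components}

Until the end of the proof of Theorem~\ref{main}, $u$ is a proper harmonic
map of finite order in $C^1(\overline\Omega)$. In particular, $u$ is
Lipschitz for the Euclidean norms and maps $\partial\Omega$ into
$\partial\Omega'$. These hypotheses are preserved when $u$ is replaced by
$g'\circ u$ with $g'\in G'$, because $g'$ is an isometry that extends
holomorphically across $\overline{\Omega'}$.

Cheng's estimate \cite{Cheng} applies to harmonic maps from a complete
manifold with Ricci curvature bounded below to a Hadamard manifold. It bounds
the differential at a point by a constant times the radius of any ball
containing the image of the unit ball about that point. Hence \eqref{order}
gives
\begin{equation}\label{cheng}
\dist(0,u(z))\le CR(z),\qquad |du_zv|_{u(z)}\le CR(z)|v|_z.
\end{equation}

\begin{proposition}\label{faces}
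For every nonzero tripotent $c$, there is a nonzero tripotent $\varphi(c)$
with $u(F_c)\subset F'_{\varphi(c)}$. If $c\le d$, then
$\varphi(c)\le\varphi(d)$. On each $M_j$, the function $\rank\varphi$ is upper
semicontinuous, and $\varphi$ is $C^1$ on every open set where this function
is constant.
\end{proposition}

\begin{proof}
Let $w,\tilde w\in\Omega\cap V_0(c)$ have distance $\eta\le1$. Suppose that
$u(c+w)\in F'_{c'}$, and put $\ell=\ell_{c'}$. Translate the geodesic from
$w$ to $\tilde w$ by $\tau c$, where $0<\tau<1$. By \eqref{metric}, the new
curve has length $\eta$. On it, $R\le C\log\frac1{1-\tau}+C_w$, with $C$
independent of $w$. Since $|1-\ell(u(\tau c+w))|\le C(1-\tau)$,
\eqref{schwarz} and \eqref{cheng} give
\[
\log|1-\ell(u(\tau c+\tilde w))|\le-(1-C\eta)\log\frac1{1-\tau}+C_w.
\]
If $C\eta<1$, letting $\tau\uparrow1$ shows that
$u(c+\tilde w)\in\overline{F'_{c'}}$. Exchanging $w$ and $\tilde w$, we see
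that both images lie in the same component. The first assertion follows
because $F_c$ is connected. If $c\le d$, then
$u(F_d)\subset u(\overline{F_c})\subset\overline{F'_{\varphi(c)}}$, so
$\varphi(c)\le\varphi(d)$.

The rank $k$ of $\varphi(c)$ is the number of singular values of $u(c)$ equal
to one, so it is upper semicontinuous. Moreover, $\varphi(c)$ is the sum of
the first $k$ tripotents in a spectral decomposition of $u(c)$. This sum is a
real-analytic function on the set where the $k$-th singular value exceeds the
next one.
\end{proof}

The next lemma uses the classical argument for linear maps that preserve a
determinant. We will apply it once to normal derivatives of $u$ and once to
tangential derivatives.

\begin{lemma}\label{linear}
Let $s\in S$, and let $A:E_s\to E'_{\varphi(s)}$ be a linear map such that
\begin{enumerate}
\item[(a)] $Ax\ge0$ whenever $x\ge0$;
\item[(b)] $A(E_s\cap V_0(c))\subset V'_0(\varphi(c))$ for $0\ne c\le s$;
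\item[(c)] $\langle As,\varphi(c)\rangle>0$ for all $c$ in a nonempty open
subset of $\mathcal I_s$.
\end{enumerate}
Then $r'=r$, $u(s)=\varphi(s)\in S'$, the element $a=As$ is invertible, and
$\iota=U_{a^{-1/2}}A$ preserves eigenvalues. The map $B=U_{a^{-1/2}}\iota$
satisfies $A^*B=I$ and
\begin{equation}\label{Bc}
\varphi(c)=Bc/|Bc|,\qquad c\in\mathcal I_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\supp a$, which is nonzero by (c). Every $x\in E_s$ lies between
$-ts$ and $ts$ for some $t$, so $A$ takes values in $E'_p$. Let $\det_p$ be
the determinant of $E'_p$.

Take $c$ as in (c) and $x\ge0$ in $E_s\cap V_0(c)$. By (b), $Ax$ is
orthogonal to $\varphi(c)$. An interior point of the cone of $E'_p$ dominates
a positive multiple of $a$, and so pairs positively with $\varphi(c)$. Hence
$\det_p(Ax)=0$. These elements $x$ fill an open piece of the hypersurface
$\{\det=0\}$ in $E_s$. The polynomial $\det$ is irreducible of degree $r$,
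while $\det_p\circ A$ is nonzero and has degree $\rank p\le r'\le r$.
Therefore $\rank p=r'=r$ and $\det_p(\iota x)=\det x$. In particular
$p=\varphi(s)$ is maximal, and $u(s)=\varphi(s)$.

Replacing $x$ by $ts-x$ shows that $\iota$ preserves eigenvalues. Thus it
preserves the trace form, and $A^*B=\iota^*\iota=I$. For $c\in\mathcal I_s$,
the elements $A(s-c)\ge0$ and $Bc\ge0$ are orthogonal and have ranks $r-1$
and $1$. By (b), $\varphi(c)$ is also orthogonal to $A(s-c)$. Hence
$\varphi(c)=\supp Bc$, which is \eqref{Bc}.
\end{proof}

\section{Radial tests and boundary ranks}\label{radial}

We must exclude the possibility that an open part of $S$ collapses into the
closure of one boundary component. For this we first follow $u$ along
geodesic rays.

\subsection{Images of geodesic rays}

For $\eta>0$, let $\fa^+_\eta$ be the cone where $H_j-H_{j+1}\ge\eta|H|$ for
$1\le j\le r$, with $H_{r+1}=0$.

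\begin{lemma}\label{diagonal}
Assume that $r'=r$. Let $f$ and $f'$ be frames with $\varphi(e_j)=e'_j$ for
all $j$, let $H\in\fa^+_\eta$, and put $z=z_f(H)$. Suppose that for each $j$
there is $\zeta_j\in\mathbb C$ with $|\zeta_j|=1$ and
$|\langle du_z(\zeta_je_j),e'_j\rangle|\ge\frac12$. Then
\[
\dist(u(z),z_{f'}(H))\le C\log|H|\qquad\text{if }|H|\ge C,
\]
where $C$ depends only on $u$ and $\eta$.
\end{lemma}

\begin{proof}
Put $\delta_j=1-\tanh H_j$ and $\delta_0=1$. Decompose
\[
u(z)=w+v,\qquad w=\sum_jw_je'_j,\qquad v=\sum_{0\le i<j\le r}v_{ij}
\]
with respect to $f'$. The point $z+\delta_je_j$ lies in
$\overline{F_{e_j}}$, so its image lies in $e'_j+V'_0(e'_j)$. The Euclidean
Lipschitz bound gives
\[
|1-w_j|\le C\delta_j,\qquad |v_{ij}|\le C\min\{\delta_i,\delta_j\}.
\]
Apply \eqref{schwarz} to $\ell_{e'_j}$ and $du_z(\zeta_je_j)$. By
\eqref{metric} and \eqref{cheng},
\[
1-|w_j|^2\ge\frac{\delta_j}{C|H|}.
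\]
So the Poincar\'e distance from $w_j$ to $\tanh H_j$ is at most $C\log|H|$,
and $\dist(w,z_{f'}(H))\le C\log|H|$. Moreover, \eqref{metric} gives
\[
|v|_w\le C|H|\max_{i<j}
\frac{\min\{\delta_i,\delta_j\}}{\sqrt{\delta_i\delta_j}}
\le C|H|e^{-\eta|H|}\le\frac14
\]
for large $|H|$.

If $w+\zeta v\notin\Omega'$, convexity provides a linear $\ell$ with
$|\ell|<1$ on $\Omega'$ and $|\ell(w+\zeta v)|\ge1$. Then \eqref{schwarz}
gives $2|\zeta||v|_w\ge1$. Hence $\zeta\mapsto w+\zeta v$ maps the disk
$|\zeta|<2$ into $\Omega'$, and the Schwarz lemma gives
$\dist(w,u(z))\le C$.
\end{proof}

We will also use a theorem of Kaimanovich \cite[Theorem~2.1]{Kaimanovich}.
If a sequence $w_n\in\Omega'$ satisfies $\dist(w_n,w_{n+1})=o(n)$ and
$H(w_n)/n$ converges, then there is a geodesic ray $\gamma$ of constant,
possibly zero, speed with $\dist(w_n,\gamma(n))=o(n)$.

\begin{lemma}\label{rays}
Assume \textup{(i)} or \textup{(ii)} of Theorem~\ref{main}. Then $s_0$ has a
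neighborhood $W\subset S$ with the following property. If $f$ is a frame with
$c_r\in W$, and the entries of $H\in\fa^+$ are linearly independent over
$\mathbb Q$, then there are a frame $f'$ and $H'\in\overline{\fa'^+}$ with
\[
\dist\bigl(u(z_f(tH)),z_{f'}(tH')\bigr)=o(t)\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Every geodesic ray is at bounded distance from a ray issuing from $0$. So it
suffices to show that $w(t)=u(z_f(tH))$ stays within $o(t)$ of some ray.

Assume (i). A minimal tripotent $e'$ lies below $\varphi(s)$ exactly when
$\langle u(s),e'\rangle=1$. Since $\re\langle u,e'\rangle\le\|u\|$,
condition (i) gives
\[
\re\langle du_ss,e'\rangle>0\qquad\text{for all minimal }e'\le\varphi(s)
\]
at $s=s_0$. By compactness of $M'_1$, the same holds for $s$ in a
neighborhood $W$ of $s_0$.

Fix $s=c_r\in W$, and let $Ax$ be the real orthogonal projection of $du_sx$
onto $E'_{\varphi(s)}$. For $x\ge0$ and small $t>0$, the point $s-tx$ lies in
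$\overline\Omega$. Differentiating $\re\langle u(s-tx),e'\rangle\le1$ gives
$Ax\ge0$. If in addition $x\in V_0(c)$, then $s-tx\in\overline{F_c}$, and so
$Ax\in V'_0(\varphi(c))$. Thus Lemma~\ref{linear} applies.

Put $y=\frac12\log As$ and $g'=\exp\xi_y\in G'$. This automorphism fixes
$s'=u(s)$, and its derivative there is $\exp(-D(s',y))$. The derivative
preserves $V'_1(s')$ and acts on $V'_2(s')$ as $U_{e^{-y}}$. After $u$ is
replaced by $g'\circ u$, we therefore have $A=B=\iota$. The tripotents
$e'_j=\varphi(e_j)=\iota e_j$ then form a frame, and
$\re\langle du_se_j,e'_j\rangle=1$. For large $t$, Lemma~\ref{diagonal}
applies to $tH$. Hence $g'w(t)$ is within $O(\log t)$ of a geodesic ray.

Assume (ii), and choose $W$ so that $u$ is smooth near each of its points.
With $y_j=e^{-2tH_j}$, we have $z_f(tH)=\sum\frac{1-y_j}{1+y_j}e_j$.
Distinct monomials in $y$ decay at distinct exponential rates. By Taylor's
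formula, a smooth function of $y$ therefore either equals
$ae^{-\gamma t}(1+o(1))$ with $a\ne0$, or decays faster than every
exponential.

Let $\sigma_k(w)$ be the $k$-th elementary symmetric function of the numbers
$1-\tanh^2H_j(w)$. It is a polynomial in $w$ and $\bar w$. By \eqref{order},
$\sigma_k(w(t))$ is bounded below by an exponential, so the first alternative
holds for it. Since $\sigma_k$ is comparable to the product of the $k$ largest
of these numbers, $H(w(t))/t$ converges.

Finally, $\det\mathcal B(w,w)$ is a power of $\sigma_{r'}(w)$, and
$\dot y_j=-2H_jy_j$. Thus $|\dot w|^2_w$ is a smooth function of $y$ divided
by a power of $\sigma_{r'}(w(t))$. It either tends to zero or is asymptotic to
a multiple of an exponential. It is $O(t^2)$ by \eqref{cheng}, and hence it is
bounded. Kaimanovich's theorem now applies.
\end{proof}

\subsection{The radial test}

The following lemma takes the place of the Hopf lemma. As in \cite{CL}, we
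average over a $K$-orbit and read the conclusion from the radial equation.

\begin{lemma}\label{test}
Let $b\in C^2(\Omega)$ be subharmonic with $|b|\le CR$, and let
$\mathcal U\subset\mathcal F$ be open and nonempty. Then the inequality
\[
\limsup_{t\to\infty}t^{-1}b(z_f(tH))\le-H_r
\]
cannot hold for almost all $(f,H)\in\mathcal U\times\fa^+$.
\end{lemma}

\begin{proof}
In the polar coordinates $(f,H)\in\mathcal F\times\fa^+$,
\begin{equation}\label{polar}
\Delta=\Delta_\fa+\sum_{\alpha>0}m_\alpha\coth\alpha(H)\,\partial_\alpha
+\sum_{\alpha>0}\sinh^{-2}\alpha(H)\,\Delta_\alpha.
\end{equation}
Here $\partial_\alpha$ is the derivative along the vector dual to $\alpha$,
and the $\Delta_\alpha$ are second-order operators on $\mathcal F$, symmetric
for the $K$-invariant measure; see \cite[Chapter~II]{Helgason}.

Suppose that the inequality holds almost everywhere. Choose $\chi\ge0$ in
$C_c^\infty(\mathcal U)$ with integral one, and put
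\[
\beta_t(H)=t^{-1}\int_{\mathcal F}\chi(f)\,b(z_f(tH))\,df.
\]
The functions $\beta_t$, $t\ge1$, are locally uniformly bounded on $\fa^+$.
Integrate $\Delta b\ge0$ against $\chi$ and move each $\Delta_\alpha$ onto
$\chi$. This gives
\[
t^{-1}\Delta_\fa\beta_t
+\sum_{\alpha>0}m_\alpha\coth(t\alpha(H))\,\partial_\alpha\beta_t\ge-o(1),
\]
locally uniformly on $\fa^+$. Let $\beta\in L^\infty_{\rm loc}(\fa^+)$ be a
weak-$*$ limit along a sequence $t\to\infty$. Then $\partial_\rho\beta\ge0$ as
a distribution, and Fatou's lemma gives $\beta\le-H_r$. For a nonzero test
function $\psi\ge0$ on $\fa^+$, the integral
$\int\beta(H+\tau\rho)\psi(H)\,dH$ is therefore nondecreasing in $\tau\ge0$.
But it tends to $-\infty$, because $\rho_r>0$.
\end{proof}

\begin{proposition}\label{collapse}
Assume \textup{(i)} or \textup{(ii)}, and let $W$ be as in Lemma~\ref{rays}.
No nonempty open subset of $W$ is mapped into the closure of a single boundary
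component of $\Omega'$.
\end{proposition}

\begin{proof}
Suppose that $u(W_0)\subset\overline{F'_{e'}}$ for a nonempty open set
$W_0\subset W$. We may take $e'$ minimal. Let $f,H,f',H'$ be as in
Lemma~\ref{rays}, with $s=c_r\in W_0$, and put $w(t)=u(z_f(tH))$. Then
\[
w(t)=u(s)+O(e^{-2tH_r}),\qquad H(w(t))=tH'+o(t).
\]
Let $l=\rank\varphi(s)$. Comparing singular values, we find that
$H'_j\ge H_r$ for $j\le l$ and $H'_j=0$ for $j>l$. Thus $z_{f'}(tH')$
converges to $c'_l=e'_1+\dots+e'_l$.

We have $|1-\ell_{e'}(w(t))|\le Ce^{-2tH_r}$, and $\log|1-\ell_{e'}|$ is
Lipschitz. Hence $\ell_{e'}(z_{f'}(tH'))\to1$, which means that $e'\le c'_l$.
By \eqref{busemann},
\[
b_{e'}(w(t))\le b_{e'}(z_{f'}(tH'))+o(t)\le-2tH_r+o(t).
\]
The function $b_{e'}\circ u$ is subharmonic, since $b_{e'}$ is convex and $u$
is harmonic. It is $O(R)$ by \eqref{cheng}. This contradicts Lemma~\ref{test}.
\end{proof}

For a flag $f$, write $\varphi_j(f)=\varphi(c_j)$.

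\begin{proposition}\label{ranks}
Assume \textup{(i)} or \textup{(ii)}. Then $r'=r$, and there is a nonempty
open set $\mathcal U\subset\mathcal F$ on which, for every $j$, the map
$\varphi_j$ is $C^1$, $\rank\varphi(c_j)=j$, and $d\varphi_j$ is nonzero on
$\mathcal D_j$ at every point.
\end{proposition}

\begin{proof}
By upper semicontinuity, the set $\{f:c_r\in W\}$ contains a nonempty open set
$\mathcal U$ on which each $k_j=\rank\varphi(c_j)$ is constant. The maps
$\varphi_j$ are $C^1$ there, and $d\varphi_j$ vanishes on $\mathcal D_i$ for
$i\ne j$.

Suppose that $d\varphi_j$ also vanishes on $\mathcal D_j$ over an open subset
of $\mathcal U$. By Chow's theorem, $\varphi_j$ is locally constant there.
Since $u(c_r)\in\overline{F'_{\varphi(c_j)}}$ and $f\mapsto c_r$ is an open
map, this contradicts Proposition~\ref{collapse}. So we can shrink
$\mathcal U$ until every $d\varphi_j$ is nowhere zero on $\mathcal D_j$.

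If $k_j=k_{j+1}$, then $\varphi_j=\varphi_{j+1}$, and $d\varphi_j$ vanishes on
$\mathcal D_j$. Hence $1\le k_1<\dots<k_r\le r'\le r$.
\end{proof}

\section{The boundary map}\label{boundary}

In this section, $u$ satisfies the hypotheses of Theorem~\ref{main}, and
$\mathcal U$ is the set in Proposition~\ref{ranks}.

\subsection{The contact factor}

Define a one-form on $M_1$ by $\theta_c(v)=\im\langle v,c\rangle$. The set
$M^0=\{c\in M_1:\rank\varphi(c)=1\}$ is open, and $\varphi$ is $C^1$ on it.
For $c\in M^0$, put $\lambda(c)=\theta'_{\varphi(c)}(d\varphi_c(ic))$.

\begin{lemma}\label{contact}
We have $\varphi^*\theta'=\lambda\theta$ on $M^0$. If $c\in M^0$, $s\in S$ and
$c\le s$, then
\begin{equation}\label{transfer}
\im\langle du_sv,\varphi(c)\rangle=\lambda(c)\im\langle v,c\rangle,
\qquad v\in T_sS.
\end{equation}
\end{lemma}

\begin{proof}
The Hermitian product is real on $E_s$ and on $E'_{\varphi(s)}$. Hence $\theta$
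and $\varphi^*\theta'$ both vanish on $T_c\mathcal I_s$ for every $s\ge c$.
Take $c=e_1$. The span of these tangent spaces is a $P_1$-invariant subspace of
$T_cM_1=\fg/\operatorname{Lie}P_1$, and it contains $\fg_{-\alpha_1}$ because
$r\ge2$. Under the Levi factor, $\fg_{-\alpha_1}$ generates all root spaces
whose $\alpha_1$-coefficient is $-1$. Only the line $\fg_{-2\eps_1}$ remains.
The span is therefore $\ker\theta_c$, which proves the first assertion.

Let $c(t)$ be a $C^1$ curve of tripotents, and let $w(t)\in V_0(c(t))$ be a
$C^1$ curve. Since $\dot c\in V_2(c)\oplus V_1(c)$, differentiating
$\langle w,c\rangle=0$ gives $\langle\dot w,c\rangle=0$. Now move $s$ and $c$
by a curve in $K$ with $\dot s=v$. Apply this observation to $s-c$ in $V$ and
to $u(s)-\varphi(c)$ in $V'$. We obtain
\[
\im\langle v,c\rangle=\theta(\dot c),\qquad
\im\langle du_sv,\varphi(c)\rangle=\theta'(d\varphi(\dot c)),
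\]
and \eqref{transfer} follows.
\end{proof}

The next proof uses Pansu's theorem \cite{Pansu} in the following form. Let
$\Phi$ be a $C^1$ map from an open subset of a Carnot group to a Carnot group
that sends horizontal vectors to horizontal vectors. It is then locally
Lipschitz for the Carnot metrics, and at almost every point its rescalings
converge to a graded homomorphism. In left-invariant frames, this homomorphism
consists of the blocks of $d\Phi$ that map each layer to the layer of the same
degree. The use of such differentials on flag manifolds is known from the
rigidity theory of self-maps; see \cite{Yamaguchi,CDKR,KMX}.

\begin{lemma}\label{nonzero}
The function $\lambda$ does not vanish identically on $M^0$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $f\in\mathcal U$, $s=c_r$, $p=\varphi(c_{r-1})$ and
$e'_r=\varphi(s)-p$. We first find $c\in\mathcal I_s\cap M^0$ with
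$\varphi(c)\not\le p$.

We have $\varphi(c_r)\not\le p$. Suppose that a flag in $\mathcal U$ satisfies
$\varphi(c_{j+1})\not\le p$. Moving it in its $j$-th panel produces two
distinct values of $\varphi_j$. They have rank $j$, and the least idempotent
above both is $\varphi(c_{j+1})$. So one of them is not below $p$. Descending
from $j=r-1$ to $j=1$, we obtain $c$. It satisfies
$\langle e'_r,\varphi(c)\rangle>0$.

Let $v$ be tangent at $f$ to the $r$-th panel. Since $u=\varphi_r$ along this
panel, $du_sv=iae'_r+v'$ with $a\in\mathbb R$ and $v'\in V'_{0r}$. By
\eqref{transfer}, $a\langle e'_r,\varphi(c)\rangle=0$. Hence $d\varphi_r$ maps
the whole tangent space of the panel into $V'_{0r}$. As $d\varphi_r$ is nonzero
on $\mathcal D_r$, the domain $\Omega'$ is not of tube type.

The map $\Phi=(\varphi_1,\dots,\varphi_r):\mathcal U\to\mathcal F'$ preserves
panels. By the preceding paragraph, it sends $\mathcal D_j$ into
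$\mathcal D'_j$ for all $j$. Identify open cells of $\mathcal F$ and
$\mathcal F'$ with the nilpotent groups of negative roots, graded by height.
Pansu's theorem gives a graded homomorphism $\Theta$ of their Lie algebras
with
\[
0\ne\Theta(\fg_{-\alpha_j})\subset\fg'_{-\alpha'_j},\qquad1\le j\le r.
\]
Choose $X\in\fg_{-\alpha_r}$ and $Z\in\fg_{-\alpha_{r-1}}$ with nonzero
images. The vector $\Theta X$ is the raising operator of an
$\mathfrak{sl}_2$-triple. Since $\alpha'_r=\eps_r$, the vector $\Theta Z$ has
weight $-2$ for this triple. Therefore
\begin{equation}\label{double}
\Theta[X,[X,Z]]=[\Theta X,[\Theta X,\Theta Z]]\ne0.
\end{equation}

If $\Omega$ is of tube type, then $\alpha_{r-1}+2\alpha_r$ is not a root, and
$[X,[X,Z]]=0$. Otherwise
\[
[X,[X,Z]]\in\fg_{-\eps_{r-1}-\eps_r}=[\fg_{-2\eps_r},\fg_{-\alpha_{r-1}}].
\]
In this case $\fg_{-2\eps_r}$ lies in the second layer and is tangent to the
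$r$-th panel, so $d\Phi$ maps it into the first layer. Thus
$\Theta(\fg_{-2\eps_r})=0$. Both cases contradict \eqref{double}.
\end{proof}

\begin{proposition}\label{propagate}
We have $M^0=M_1$, and $\lambda$ has no zeros. For every $s\in S$, we have
$u(s)=\varphi(s)\in S'$, and $c\mapsto\varphi(c)/\lambda(c)$ is the
restriction to $\mathcal I_s$ of a linear map $E_s\to E'_{\varphi(s)}$.
\end{proposition}

\begin{proof}
The set $O=\{c\in M^0:\lambda(c)\ne0\}$ is open and nonempty. Let $s\in S$ be
such that $O_s=O\cap\mathcal I_s$ is nonempty. For $x\in E_s$, let $Ax$ be the
real orthogonal projection of $-i\,du_s(ix)$ onto $E'_{\varphi(s)}$. By
\eqref{transfer},
\begin{equation}\label{adjoint}
\langle Ax,\varphi(c)\rangle=\lambda(c)\langle x,c\rangle,
\qquad c\in\mathcal I_s\cap M^0.
\end{equation}
Since $O_s$ spans $E_s$, the map $A$ is injective. If $c\le s$ and
$x\in E_s\cap V_0(c)$, the Jordan exponential $\exp(itx)$ lies in
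$S\cap\overline{F_c}$. So $A$ satisfies (b) of Lemma~\ref{linear}.

We show that $Ae$ has rank one for every $e\in\mathcal I_s$. First suppose
that $d=s-e$ lies above an element of $O_s$. Then $O_s\cap\mathcal I_d$ spans
$E_d$. We can therefore choose $c^1,\dots,c^{r-1}$ in this set so that the
idempotents $d_j=\supp(c^1+\dots+c^j)$ increase strictly. For $j\ge2$,
\eqref{adjoint} shows that $A(s-d_{j-1})$ is not orthogonal to $\varphi(c^j)$.
By (b), it lies in $V'_0(\varphi(d_{j-1}))$. Hence
$\varphi(c^j)\not\le\varphi(d_{j-1})$, and $\varphi(d_j)>\varphi(d_{j-1})$.
It follows that $\rank\varphi(d)\ge r-1$, and (b) gives $\rank Ae\le1$.

The idempotents $e$ just considered form a nonempty open subset of
$\mathcal I_s$. The condition $\rank Ae\le1$ is the analytic equation
$(Ae)^2=\tr(Ae)Ae$, so it holds on all of $\mathcal I_s$. Since $A$ is
injective, $\tr(Ae)$ has a constant sign $\nu$ on $\mathcal I_s$. Thus $\nu A$
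satisfies (a). For $c\in O_s$, the number
$\langle\nu As,\varphi(c)\rangle=\nu\lambda(c)$ is nonnegative and nonzero,
which gives (c).

Apply Lemma~\ref{linear} to $\nu A$. For every $c\in\mathcal I_s$, we obtain
$c\in M^0$ and
\[
\lambda(c)=\langle Ac,\varphi(c)\rangle=\nu/|Bc|,\qquad
\varphi(c)/\lambda(c)=\nu Bc.
\]
So $O$ contains every set $\mathcal I_s$ that it meets. This means that
$\{g\in G:ge_1\in O\}$ is invariant under right multiplication by $P_r$. It is
also invariant under $P_1$, and these two subgroups generate $G$. Hence
$O=M_1$.
\end{proof}

\subsection{The homomorphism of Lie algebras}

The next statement is an analogue of Gleason's theorem \cite{Gleason}. It
assembles the information on the sets $\mathcal I_s$, and is proved in
Appendix~\ref{app}.

\begin{proposition}\label{gleason}
Let $h:M_1\to\mathbb R$ be continuous. Suppose that, for every $s\in S$, the
restriction of $h$ to $\mathcal I_s$ extends to a linear functional on $E_s$.
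Then there is a linear functional $\Lambda$ on $\fg$ with $h(c)=\Lambda(N_c)$
for all $c\in M_1$.
\end{proposition}

On $\mathcal I_s$, we have
$N'_{\varphi(c)}/\lambda(c)=N'_{\varphi(s),\,\varphi(c)/\lambda(c)}$. By
Proposition~\ref{propagate}, this is linear in $c$. Applying
Proposition~\ref{gleason} to its coordinates, we obtain a linear map
$\Psi:\fg\to\fg'$ with
\begin{equation}\label{Psi}
\Psi(N_c)=N'_{\varphi(c)}/\lambda(c),\qquad c\in M_1.
\end{equation}
Taking norms in \eqref{Psi} shows that $\lambda$ is smooth.

\begin{lemma}\label{hom}
The map $\Psi$ is an injective homomorphism of Lie algebras.
\end{lemma}

\begin{proof}
Let $c(t)$ be a curve in $M_1$ with velocity $v$, and put $N=N_{c(t)}$. Since
$\dot N\in[\fg,N]$ and $N$ spans a highest root space, $[\dot N,N]$ is a
multiple of $N$. We have $\dot N=\xi_{iv}-iD(v,c)-iD(c,v)$. The
$\mathfrak p$-component of $[\dot N,N]$ is therefore $\xi_a$ with
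\[
a=\{v,c,c\}+\{c,v,c\}-\{c,c,v\}=2Q(c)v=-2\theta(v)\,ic.
\]
Thus $[\dot N,N]=-2\theta(v)N$. The same formula holds in $\fg'$. By
\eqref{Psi} and Lemma~\ref{contact},
\[
[\Psi\dot N,\Psi N]
=-2\lambda^{-2}\,\theta'(d\varphi(v))\,N'_{\varphi(c)}
=-2\theta(v)\Psi N=\Psi[\dot N,N].
\]
So the alternating map $\beta(X,Y)=[\Psi X,\Psi Y]-\Psi[X,Y]$ vanishes whenever
$Y\in\mathcal O$ and $X\in T_Y\mathcal O$.

Fix $c\in M_1$. The circle $N(t)=N_{e^{it}c}$ spans the three-dimensional space
$\mathfrak s$ with basis $\xi_c$, $\xi_{ic}$, $iD(c,c)$. The bivectors
$\dot N(t)\wedge N(t)$ span $\bigwedge^2\mathfrak s$. Since $\mathcal O$ is
$G$-invariant, $\beta$ vanishes on $\Ad(g)\mathfrak s\times\Ad(g)\mathfrak s$
for every $g\in G$. In particular, $\beta(N_{gc},N_{g(-c)})=0$. The
stabilizers of $c$ and $-c$ are opposite parabolic subgroups, so the orbit of
$(c,-c)$ is open in $M_1\times M_1$. By analyticity, $\beta$ vanishes on
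$\mathcal O\times\mathcal O$, and hence $\beta=0$. Finally, $\Psi\ne0$ and
$\fg$ is simple.
\end{proof}

\begin{theorem}\label{values}
After $u$ is composed with an element of $G'$, there is a complex linear or
conjugate-linear map $L:V\to V'$ with these properties. It takes frames to
frames, and it restricts to the equivariant totally geodesic isometric
embedding $\Omega\to\Omega'$ associated with a homomorphism $\fg\to\fg'$.
Moreover, $\varphi=L$ on $M_1$ and $u=L$ on $S$.
\end{theorem}

\begin{proof}
A Cartan decomposition of a semisimple subalgebra of $\fg'$ extends to one of
$\fg'$ \cite{Mostow}. So we may replace $u$ by $g'\circ u$ and $\Psi$ by
$\Ad(g')\Psi$ in such a way that $\Psi\mathfrak k\subset\mathfrak k'$ and
$\Psi\mathfrak p\subset\mathfrak p'$. We then have
$\Psi(N_c)=\nu(c)N'_{\varphi(c)}$, where $\nu$ is continuous, real and nowhere
zero.

Define a real linear map $L$ by $\Psi\xi_a=\xi_{La}$, and put $Y=iD(c,c)$ for
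$c\in M_1$. Separating components gives
\[
L(ic)=i\nu\varphi(c),\qquad\Psi Y=i\nu D(\varphi(c),\varphi(c)).
\]
Since $\Psi$ is a homomorphism, $L(Ya)=(\Psi Y)La$. Taking $a=ic$ gives
$Lc=\nu^2\varphi(c)$. Taking $a=c$ then gives $\nu^3=\nu$. Hence $\nu$ is the
constant $1$ or $-1$, and
\[
Lc=\varphi(c),\qquad L(ic)=i\nu Lc.
\]
The minimal tripotents span $V$ over $\mathbb R$, so $L$ is complex linear or
conjugate-linear.

Taking for $a$ a minimal tripotent orthogonal to $c$ shows that $L$ preserves
orthogonality. Thus $L$ takes frames to frames, and $Lz_f(H)=z_{Lf}(H)$. In
other words, $L(\exp(\xi_a)0)=\exp(\Psi\xi_a)0$ and $|La|=|a|$. So $L$ is the
isometric embedding associated with $\Psi$. For $s=e_1+\dots+e_r$, the maximal
tripotent $u(s)=\varphi(s)$ lies above each $Le_j$. It therefore equals $Ls$.
\end{proof}

\section{Proof of the main theorem and harmonic diffeomorphisms}\label{final}

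\begin{proof}[Proof of Theorem~\ref{main}]
Normalize $u$ as in Theorem~\ref{values}, and put $d(z)=\dist(u(z),Lz)$. We
must show that $d=0$.

\emph{Growth.} By \eqref{cheng}, $d\le CR$. For any frame $f$ with sum $s$, the
vector $ie_j$ is tangent to $S$ at $s$. Since $u=L$ on $S$, we have
$|\langle du_s(ie_j),Le_j\rangle|=1$. Fix $\eta>0$ such that $\rho$ is an
interior point of $\fa^+_\eta$. By uniform continuity of $du$,
Lemma~\ref{diagonal} applies to all frames and all large $H\in\fa^+_\eta$.
Hence
\begin{equation}\label{loggrowth}
d(z)\le C\bigl(1+\log R(z)\bigr)\qquad\text{if }H(z)\in\fa^+_\eta.
\end{equation}

\emph{A differential inequality.} We follow Schoen--Yau \cite{SY}. Suppose
that $d(z)>0$. Let $n$ be the unit tangent at $Lz$ of the geodesic to $u(z)$,
and let $(v_k)$ be a real orthonormal basis at $z$. Both maps are harmonic, so
$\Delta d$ is the sum of the index forms of the normal Jacobi fields whose end
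values are the normal parts of $Lv_k$ and $du_zv_k$.

The operator $(\ad n)^2$ on $T_{Lz}\Omega'$, which is minus the Jacobi
operator, has eigenvalues $\mu^2$ with $0\le\mu\le\mu_0$. A parallel component
with $\mu>0$ and end values $a,b$ contributes
\[
\mu\,\frac{(a^2+b^2)\cosh\mu d-2ab}{\sinh\mu d}\ge\mu a^2\tanh\mu d
\ge\frac{\tanh\mu_0d}{\mu_0}\,\mu^2a^2.
\]
The components with $\mu=0$ contribute a nonnegative amount. Therefore
\[
\Delta d\ge\frac{\tanh\mu_0d}{\mu_0}\sum_k\langle(\ad n)^2Lv_k,Lv_k\rangle.
\]
The last sum has a positive lower bound. By equivariance and compactness, it
suffices to check that it is nonzero at $z=0$. If it vanishes there, then
$\xi_n$ commutes with all $\xi_{Lv}$. Since $r'=r$, the frames $(Le_j)$ and
$(iLe_j)$ span maximal abelian subspaces of $\mathfrak p'$. Both must contain
$\xi_n$, but they meet only in $0$. We conclude that
\begin{equation}\label{strict}
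\Delta d\ge C^{-1}\tanh\mu_0d\qquad\text{where }d>0.
\end{equation}

\emph{A barrier.} With $H=H(z)$, put
\[
\psi(z)=|\rho|^2|H|^2-\langle\rho,H\rangle^2+\sqrt{1+|H|^2}.
\]
Then $\psi\ge|H|$ everywhere, and $\psi\ge C^{-1}|H|^2$ when
$H\notin\fa^+_\eta$. By \eqref{loggrowth} and $d\le CR$, the function
$d-\eps\psi$ attains a maximum for each $\eps>0$. Let $z_\eps=z_f(H_\eps)$ be a
maximum point, with $H_\eps\in\overline{\fa^+}$.

Let $b$ be the Busemann function of the ray $t\mapsto z_f(-t\rho)$, scaled so
that $b(z_f(H))=\langle\rho,H\rangle$ on the flat of $f$. Then
$|\nabla b|=|\rho|$ and $\Delta b=2|\rho|^2$. By Kostant's convexity theorem
\cite{Kostant}, $b(z)$ is the pairing of $\rho$ with a point in the convex hull
of the Weyl orbit of $H(z)$. The Weyl group contains $-1$, so
$|b(z)|\le\langle\rho,H(z)\rangle$. Hence the smooth function
\[
\tilde\psi=|\rho|^2|H|^2-b^2+\sqrt{1+|H|^2}
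\]
satisfies $\tilde\psi\ge\psi$, with equality at $z_\eps$. Thus
$d-\eps\tilde\psi$ also has a maximum at $z_\eps$.

By \eqref{polar} and $x\coth x\le1+x$, we have
$\Delta|H|^2\le C+4\langle\rho,H\rangle$. In particular,
$\Delta\sqrt{1+|H|^2}\le C$. At $z_\eps$ we also have
$\Delta b^2\ge4|\rho|^2\langle\rho,H_\eps\rangle$. It follows that
$\Delta\tilde\psi(z_\eps)\le C$, with $C$ independent of $\eps$.

Suppose that $d(z_0)=2\kappa>0$ at some point $z_0$. For small $\eps$, we have
$d(z_\eps)\ge d(z_0)-\eps\psi(z_0)\ge\kappa$. Then \eqref{strict} gives
\[
C^{-1}\tanh\mu_0\kappa\le\Delta d(z_\eps)
\le\eps\Delta\tilde\psi(z_\eps)\le C\eps.
\]
This fails as $\eps\to0$. Hence $u=L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (a), consider $\sigma(z)=\prod_j(1-\tanh^2H_j(z))$. It is a polynomial
in $z,\bar z$, and $\delta^r\le\sigma\le2\delta$ on $\overline\Omega$. The
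functions $\sigma$ and $\sigma'\circ u$ are analytic near the compact
semialgebraic set $\overline\Omega$, and they have the same zeros on it. The
\L ojasiewicz inequality \cite[Theorem~6.4]{BM} gives
$\sigma'\circ u\ge C^{-1}\sigma^q$ for some $q$. Thus \eqref{order} and (ii)
hold.

In case (b), $u$ is Lipschitz for the Bergman metrics, so again \eqref{order}
and (ii) hold. In case (c), $u^{-1}$ is Lipschitz for the spectral norms and
maps $\partial\Omega'$ into $\partial\Omega$. Hence
$\delta\le C\,\delta'\circ u$, which gives \eqref{order} and (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
We adapt the map $x+iy\mapsto x+i\sinh y$ of the half-plane, which appears in
\cite{Wolf,LiTam}. Let $c=e_1$, let $\mathcal N$ be the unipotent radical of
$P_1$, and put $m=\dim_{\mathbb C}V_1(c)$. The horospherical coordinates
$(n,t,w)\mapsto n\exp(-t\xi_c)w$ identify
$\mathcal N\times\mathbb R\times(\Omega\cap V_0(c))$ with $\Omega$. In them the
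metric is
\[
dt^2+e^{4t}\vartheta^2+e^{2t}g_w+g_0;
\]
see \cite[Section~4]{Borel}. Here $\vartheta$ is a left-invariant one-form on
$\mathcal N$ with $\vartheta(N_c)=1$, the left-invariant form $g_w$ has rank
$2m$, and $g_0$ is the metric of $\Omega\cap V_0(c)$. We have
$\Delta t=2m+2$.

Put $u(n,t,w)=(n,t+v(t),w)$. This map commutes with the subgroup of $P_1$ that
preserves $t$, which is transitive on each level set of $t$. So it suffices to
compute the tension field on the geodesic $(-1,1)c$. The circle group
generated by $i(D(c,c)-2I)$ fixes this geodesic and commutes with $u$. Hence
the tension field there lies in $\mathbb Cc$.

Its inner product with the Killing field $N_c$ is the divergence of the field
dual to $u^*(e^{4t}\vartheta)$. That field is $e^{4v(t)}N_c$, whose divergence
is zero. The remaining component, along $\partial_t$, vanishes exactly when
\[
v''+(2m+2)v'=2(e^{4v}-1)+2m(e^{2v}-1).
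\]
The origin is a saddle point of this equation, with exponents $2$ and
$-(2m+4)$. Choose a solution on the stable manifold with $v<0$ and $v'>0$ for
large $t$.

As long as $v<0$, the function $e^{(2m+2)t}v'$ is decreasing in $t$. So the
inequalities $v'>0$ and $v<0$ persist as $t$ decreases. The right-hand side of
the equation is bounded for $v<0$, and hence the solution exists on
$\mathbb R$. Thus $t\mapsto t+v(t)$ is a diffeomorphism of $\mathbb R$ with
derivative greater than one. The map $u$ is a harmonic diffeomorphism that is
not an isometry, so it is neither holomorphic nor antiholomorphic.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{gleason}}\label{app}

We show that the hypothesis is invariant under $G$, and then determine the
representation that $h$ generates. Extend $h$ to $\mathcal O$ by
$\tilde h(tN_c)=th(c)$. Fix a frame with sum $s$, put $N=N_{e_1}$, and define
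\[
F(g)=\tilde h(\Ad(g)N),\qquad g\in G.
\]
This continuous function has two properties. First, if $\chi>0$ is the
character of $P_1$ given by $\Ad(p)N=\chi(p)N$, then
\begin{equation}\label{A1}
F(gp)=\chi(p)F(g),\qquad p\in P_1.
\end{equation}
Second, for $g\in G$ and $X\in\fg_{-\alpha_1}$,
\begin{equation}\label{A2}
t\longmapsto F(g\exp tX)\quad\text{is a polynomial of degree at most two.}
\end{equation}
Indeed, $\exp tX\in P_r$ because $r\ge2$. Hence $\Ad(g\exp tX)N$ is a positive
multiple of some $N_c$ with $c\in\mathcal I_{gs}$. On such elements, $\tilde h$
agrees with one linear functional on $\fz_{gs}$. Finally, $(\ad X)^3N=0$,
since $2\eps_1-3\alpha_1$ is not a root.

We claim that every continuous function satisfying \eqref{A1} and \eqref{A2}
has the form $g\mapsto\Lambda(\Ad(g)N)$. Both conditions are preserved by left
translation, and hence by convolution on the left with a test function. The
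functions of the asserted form make up a finite-dimensional space, which is
closed under locally uniform limits. We may therefore assume that $F$ is
smooth and nonzero.

Let the complex simple Lie algebra $\fg_{\mathbb C}$ act on $C^\infty(G)$ by
left-invariant vector fields. Choose a Cartan subalgebra containing $\fa$, and
a positive system compatible with the restricted one. The corresponding Borel
subalgebra lies in $(\operatorname{Lie}P_1)_{\mathbb C}$. By \eqref{A1}, $F$ is
a highest weight vector, and it has the same weight as the highest weight
vector $N$ of the adjoint representation.

Each simple root $\gamma$ of $\fg_{\mathbb C}$ restricts to $0$ or to some
$\alpha_j$. If the restriction is not $\alpha_1$, the root vector
$X_{-\gamma}$ lies in $(\operatorname{Lie}P_1)_{\mathbb C}$, and \eqref{A1}
gives $X_{-\gamma}F=0$. If it is $\alpha_1$, then
$X_{-\gamma}\in(\fg_{-\alpha_1})_{\mathbb C}$. By \eqref{A2}, $X^3F=0$ for all
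$X\in\fg_{-\alpha_1}$. This polynomial identity extends to the
complexification, so $X_{-\gamma}^3F=0$.

A highest weight module is finite-dimensional and irreducible if its generator
is killed by a power of each negative simple root vector
\cite[Section~21]{Humphreys}. Hence there is a $\fg_{\mathbb C}$-equivariant
map $T:\fg_{\mathbb C}\to C^\infty(G)$ with $TN=F$. For $Y\in\fg$, the function
$g\mapsto T(\Ad(g^{-1})Y)(g)$ has zero derivative, so it is constant on $G$.
Put $\Lambda(Y)=\re\,(TY)(1)$. Taking $Y=\Ad(g)N$ gives
$F(g)=\Lambda(\Ad(g)N)$. This proves the claim, and with it the proposition.
\qed

\end{document}
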